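\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bI{\mathbb{I}}
\newcommand\bM{\mathbb{M}}
\newcommand\bE{\mathbb{E}}
\newcommand\fH{\mathbf{H}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof for time-fractional SPDEs]{A short proof of the $L_p$-solvability of time-fractional stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
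\subjclass[2020]{60H15, 35R11, 42B25}
\keywords{Time-fractional SPDE, maximal $L_p$-regularity, Littlewood-Paley decomposition}

\begin{abstract}
We give a short proof of the theorems of I.~Kim, K.-H.~Kim and S.~Lim on existence, uniqueness and maximal $L_p$-regularity ($p\geq2$) for
$$
\partial^{\alpha}_tu=Lu+f(u)+\partial^{\beta}_t\int^t_0(\Lambda^ku+g^k(u))\,dw^k_s .
$$
It covers all $\alpha\in(0,2)$ and $\beta<\alpha+\frac12$, and operators of divergence and non-divergence type with random coefficients. The noise is removed by an explicit process, obtained by cutting off the scalar kernel $t^{\alpha-\beta}$ at time $4^{-n/\alpha}$ on the $n$-th dyadic block. No fundamental solution, sharp function estimate or $H^\infty$-calculus is needed. The deterministic estimates are proved as well.
\end{abstract}

\maketitle

\section{Introduction}

Time derivatives of fractional order describe media with memory. Orders below one lead to subdiffusion \cite{MK}, and orders between one and two to an intermediate behavior between diffusion and waves. Random forcing of such media leads to stochastic partial differential equations (SPDEs) with two fractional orders \cite{CKK}. We consider the equation of non-divergence type
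\begin{align}
\partial_t^\alpha u&=a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu+f(u)\nonumber\\
&\qquad+\partial_t^\beta\int_0^t[\sigma^{ijk}u_{x^ix^j}+\mu^{ik}u_{x^i}+\nu^ku+g^k(u)]\,dw^k_s \label{nondiv}
\end{align}
and the equation of divergence type
\begin{align}
\partial_t^\alpha u&=D_i\big(a^{ij}u_{x^j}+b^iu+f^i(u)\big)+cu+h(u)\nonumber\\
&\qquad+\partial_t^\beta\int_0^t[\sigma^{ijk}u_{x^ix^j}+\mu^{ik}u_{x^i}+\nu^ku+g^k(u)]\,dw^k_s \label{div}
\end{align}
on $(0,T)\times\bR^d$ with zero initial condition. Throughout,
$$
0<\alpha<2,\qquad \beta<\alpha+\tfrac12,\qquad 2\leq p<\infty,\qquad 0<T<\infty .
$$
Kim, Kim and Lim \cite{KKL} proved that both equations are uniquely solvable in Sobolev spaces, with maximal regularity. Our purpose is to give a simpler proof of these two theorems.

The earlier proofs known to us estimate the solution operator of a model equation such as $\partial^\alpha_tu=\Delta u+\partial^\beta_t\int_0^t g^kdw^k_s$, by one of two methods. The first goes back to Krylov \cite{Kr} and is used in \cite{DL11,KKL}. In \cite{KKL} it starts from pointwise bounds on fractional derivatives of the fundamental solution, and deduces a sharp function estimate through four local lemmas. The second combines the $H^\infty$-calculus with $R$-boundedness. It is due to van Neerven, Veraar and Weis \cite{NVW} and was carried over to fractional equations by Desch and Londen \cite{DL13}. Both methods appear in \cite{KPR}. See also \cite{LV} for Calder\'on-Zygmund extrapolation of such estimates, \cite{KP} for a Littlewood-Paley treatment of jump noise, and \cite{TH} for non-autonomous operators with a bounded $H^\infty$-calculus.

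We do not solve a model SPDE. In the integral form of the equations the noise is
$$
q\diamond g(t)=\int_0^tq(t-s)g^k(s)\,dw^k_s,\qquad q(t):=\frac{t^{\alpha-\beta}}{\Gamma(1+\alpha-\beta)} .
$$
It suffices to find \emph{some} decomposition
\begin{equation}\label{idea}
q\diamond g=Vg+I^\alpha Wg,
\end{equation}
where $I^\alpha$ is the fractional integral, $Vg$ is as regular as the solution should be, and $Wg$ is as regular as a deterministic free term. Indeed, $u-Vg$ then satisfies an equation without a stochastic integral. To obtain \eqref{idea}, we cut $q$ at the time $4^{-n/\alpha}$ on frequencies of size $2^n$. The part before this time gives $V$, and the rest gives $W$. Only scalar kernels occur, and they are estimated by differentiating a beta integral twice.

Compared with \cite{KKL}, (i) the kernel bounds, the Mittag-Leffler function, the sharp function estimates and the representation formula for solutions are no longer needed, (ii) both types of equations are treated by one argument, and (iii) all stochastic and nonlinear terms are handled by a single contraction. Of the second method we keep only a short duality argument. No result on fractional or stochastic PDEs is quoted. The external input consists of the classical facts (F1)--(F5) in Section \ref{sec main}.

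We are not aware of an earlier use of the lifting \eqref{idea}, but several ingredients are borrowed. The duality argument in Lemma \ref{lem LP} is that of \cite[Section 3]{NVW}. Frequency-dependent cut-offs are the usual way to build extension operators in trace theory \cite[Section 2.7.2]{Tr}. Subtracting an auxiliary process to remove the noise is standard \cite{Kr,KKL,PV}, although in those works the process solves a model SPDE. The treatment of $\beta<1/2$ and the shift of $\beta=1/2$ to a larger value come from \cite{KKL}. Section \ref{sec det} contains no new result (cf.\ \cite{Za,KKL17,KKL}). It is a compact version of the usual argument by multipliers, dilation and freezing of coefficients.

Section \ref{sec main} contains the preliminaries and the statements. We construct the lifting in Section \ref{sec lift}, solve the deterministic equation in Section \ref{sec det}, and combine the two in Section \ref{sec proof}.

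We close with some notation. Repeated indices $i,j\in\{1,\dots,d\}$ and $k\in\{1,2,\dots\}$ are summed, and $D_iu=u_{x^i}$. We write $a\wedge b=\min\{a,b\}$, $a_+=\max\{a,0\}$ and $\phi*v(t)=\int_0^t\phi(t-r)v(r)\,dr$. The argument $\omega$ is usually suppressed. Constants $N$ may change from line to line, but never depend on $\omega$ or on the parameter $\lambda$ introduced below. Results of \cite{KKL} are numbered as in the arXiv version of May 2016.

\section{Main Results}\label{sec main}

For $r>0$ let $q_r(t):=t^{r-1}/\Gamma(r)$ and $I^rv:=q_r*v$, and let $I^0$ be the identity. Thus $q=q_{1+\alpha-\beta}$. Since $q_r*q_{r'}=q_{r+r'}$, we have $I^rI^{r'}=I^{r+r'}$. Taking $r+r'$ to be an integer shows that $I^r$ is injective.

Let $(\Omega,\mathscr F,P)$ be a complete probability space with a filtration $(\mathscr F_t)$ containing the null sets. Let $\cP$ be the predictable $\sigma$-field, and let $w^1,w^2,\dots$ be independent $(\mathscr F_t)$-Wiener processes. For $s\in\bR$ put $H^s_p=(1-\Delta)^{-s/2}L_p(\bR^d)$, $H^s_p(l_2)=(1-\Delta)^{-s/2}L_p(\bR^d;l_2)$ and
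$$
\fH^s_p(T)=L_p((0,T);H^s_p),\quad \bH^s_p(T)=L_p(\Omega\times(0,T),\cP;H^s_p),\quad \bL_p(T)=\bH^0_p(T).
$$
The space $\bH^s_p(T,l_2)$ is defined likewise. For scalar or $l_2$-valued processes and $\lambda\geq0$ we use the equivalent norms
$$
\|u\|_{s,\lambda}:=\Big(\bE\int_0^Te^{-p\lambda t}\|u(t)\|^p_{H^s_p}\,dt\Big)^{1/p}.
$$
Let $B^0=L_\infty(\bR^d)$. For $r=1,2,\dots$ let $B^r=C^{r-1,1}(\bR^d)$, the space of functions whose derivatives up to order $r-1$ are bounded and Lipschitz. For other $r>0$ let $B^r=C^{r+\delta_1}(\bR^d)$. Here $\delta_1>0$ is fixed. Decreasing it only weakens the hypotheses, so we assume that $r+\delta_1$ is not an integer for the values of $r$ that occur.

The following classical facts will be used. In (F1) and (F5), $s\in\bR$ is arbitrary.

\smallskip
\noindent{\bf (F1)} \emph{Littlewood-Paley theorem} \cite[Section 2.5.6]{Tr}. Fix a real even $\Psi\in C_c^\infty(\{|\xi|<2\})$ equal to one for $|\xi|\leq1$. Let $\Delta_0$ and $\Delta_n$, $n\geq1$, be the Fourier multipliers with symbols $\Psi(\xi)$ and $\Psi(2^{-n}\xi)-\Psi(2^{1-n}\xi)$. Then $g=\sum_n\Delta_ng$ in $H^s_p(l_2)$ and
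\begin{align}
\Big\|\Big(\sum_n4^{ns}|\Delta_ng|_{l_2}^2\Big)^{1/2}\Big\|_{L_p}&\leq N\|g\|_{H^s_p(l_2)},\label{LP1}\\
\Big\|\sum_nv_n\Big\|_{H^s_p}&\leq N\Big\|\Big(\sum_n4^{ns}|v_n|^2\Big)^{1/2}\Big\|_{L_p}.\label{LP2}
\end{align}
In \eqref{LP2} the sum is finite, and the Fourier transform of $v_n\in L_p$ is supported in the support of the symbol of $\Delta_n$. (The scalar case of \eqref{LP1}, valid for $1<p<\infty$, gives \eqref{LP1} by Khintchine's inequality and \eqref{LP2} by duality.)

\smallskip
\noindent{\bf (F2)} \emph{Maximal theorem} \cite[Chapter I]{St}. The operator $\bM v(t):=\sup_{r>0}\frac1r\int_t^{t+r}|v|$ is bounded on $L_{p_1}(\bR)$ for $1<p_1\leq\infty$.

\smallskip
\noindent{\bf (F3)} \emph{Marcinkiewicz theorem} \cite[Section IV.6]{St}. If $m$ is smooth on $\bR^{d+1}$ and $|\eta^{\mathfrak a}D^{\mathfrak a}m(\eta)|\leq K$ for all $\mathfrak a\in\{0,1\}^{d+1}$, then $m$ is a Fourier multiplier on $L_p(\bR^{d+1})$ of norm at most $N(d,p)K$.

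\smallskip
\noindent{\bf (F4)} \emph{Burkholder-Davis-Gundy inequality} \cite[Chapter 4]{DZ}. A continuous $\bR^m$-valued martingale $Z$ with $Z_0=0$ satisfies $\bE\sup_{r\leq t}|Z_r|^p\leq N(p)\,\bE(\sum_l\langle Z^l\rangle_t)^{p/2}$, with $N(p)$ independent of $m$.

\smallskip
\noindent{\bf (F5)} \emph{Properties of $H^s_p$} (\cite[Lemmas 5.2 and 6.7]{Kr}, \cite{Tr}). Dilations are isomorphisms of $H^s_p$. If $s=(1-r)s_0+rs_1$ with $0\leq r\leq1$, then $\|v\|_{H^s_p}\leq N\|v\|^{1-r}_{H^{s_0}_p}\|v\|^r_{H^{s_1}_p}$. For scalar or $l_2$-valued $a$,
\begin{equation}\label{mult}
\|av\|_{H^s_p}\leq N|a|_{B^{|s|}}\|v\|_{H^s_p}.
\end{equation}
For $\zeta\in C_c^\infty(\bR^d)$, $\zeta_y:=\zeta(\cdot-y)$ and $v\in H^s_p$,
\begin{equation}\label{loc}
\sum_{y\in\bZ^d}\|\zeta_yv\|^p_{H^s_p}\leq N\|v\|^p_{H^s_p},
\end{equation}
and the two sides are comparable if $\zeta=1$ on $[0,1]^d$.

\medskip
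Call a bounded linear operator $S:\fH^s_p(T)\to\fH^{s'}_p(T)$ \emph{causal} if $Sf=0$ on $(0,r)$ whenever $f=0$ on $(0,r)$. Applied for each $\omega$, such an operator maps $\bH^s_p(T)$ into $\bH^{s'}_p(T)$. Indeed, it preserves the form of the processes $1_{\Omega'}(\omega)1_{(r,T]}(t)f(t)$ with $\Omega'\in\mathscr F_r$ and non-random $f$, and these span a dense subspace. For example, $I^\alpha$ is causal, and Young's inequality gives
\begin{equation}\label{young}
\|I^\alpha f\|_{s,\lambda}\leq\lambda^{-\alpha}\|f\|_{s,\lambda},\qquad\lambda>0 .
\end{equation}

By a \emph{step process} we mean a finite sum of processes $1_{\Omega'}(\omega)1_{(r,r']}(t)v(x)$, where $\Omega'\in\mathscr F_r$ and $v=(v^1,v^2,\dots)$ has finitely many nonzero components, each in the Schwartz class $\cS$. Step processes are dense in $\bH^s_p(T,l_2)$. For a step process $g$ and $\phi\in L_2(0,T)$ put
$$
Z_g(t):=\int_0^tg^k(r)\,dw^k_r,\qquad \phi\diamond g(t):=\int_0^t\phi(t-r)g^k(r)\,dw^k_r .
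$$
Note that
\begin{equation}\label{weight}
e^{-\lambda t}(\phi\diamond g)=(e^{-\lambda t}\phi)\diamond(e^{-\lambda t}g).
\end{equation}

\begin{lem}\label{lem conv}
Both operations extend by continuity to $g\in\bH^s_p(T,l_2)$. The process $Z_g$ is continuous in $H^s_p$, the process $\phi\diamond g$ belongs to $\bH^s_p(T)$, and
\begin{equation}\label{conv}
\bE\sup_{t\leq T}\|Z_g(t)\|^p_{H^s_p}\leq N\|g\|^p_{s,0},\qquad
\|\phi\diamond g\|_{s,\lambda}\leq N\|e^{-\lambda t}\phi\|_{L_2(0,T)}\|g\|_{s,\lambda}.
\end{equation}
Moreover, $I^r(\phi\diamond g)=(I^r\phi)\diamond g$ for $r\geq0$.
\end{lem}

\begin{proof}
We may take $s=0$ and, by \eqref{weight}, $\lambda=0$. For step processes, \eqref{conv} follows from (F4) at each $x$, together with H\"older's inequality and Young's inequality in $L_{p/2}(0,T)$, respectively. If $\phi$ is smooth and vanishes near $0$, integration by parts gives $\phi\diamond g=\phi'*Z_g$. This process is predictable, and $I^r(\phi'*Z_g)=(I^r\phi)'*Z_g=(I^r\phi)\diamond g$. The general case follows by density in $\phi$ and $g$.
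\end{proof}

In particular,
\begin{equation}\label{power}
\|q_r\diamond g\|_{s,\lambda}\leq N\lambda^{\frac12-r}\|g\|_{s,\lambda},\qquad r>\tfrac12,\quad\lambda>0 .
\end{equation}

We use the notion of solution of \cite{KKL}. Put $\Lambda:=\max(\lceil\alpha\rceil,\lceil\beta\rceil)$.

\begin{defn}\label{def sol}
The space $\cH^{\gamma+2}_p(T)$ consists of those $u\in\bH^{\gamma+2}_p(T)$ for which $I^{\Lambda-\alpha}u$ has a continuous $H^\gamma_p$-valued version $\bI^{\Lambda-\alpha}u$ and
$$
\|u\|_{\cH^{\gamma+2}_p(T)}:=\|u\|_{\bH^{\gamma+2}_p(T)}+\Big(\bE\sup_{t\leq T}\|\bI^{\Lambda-\alpha}u(t)\|^p_{H^\gamma_p}\Big)^{1/p}<\infty .
$$
Let $F\in\bH^\gamma_p(T)$ and $G\in\bH^\gamma_p(T,l_2)$. Such a $u$ solves
\begin{equation}\label{general}
\partial^\alpha_tu=F+\partial^\beta_t\int_0^tG^k\,dw^k_s
\end{equation}
with zero initial condition if, for each $\varphi\in\cS$, almost surely for all $t\leq T$,
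\begin{equation}\label{weak}
(\bI^{\Lambda-\alpha}u(t),\varphi)=I^\Lambda(F,\varphi)(t)+\sum_k I^{\Lambda-\beta}\Big(\int_0^\cdot(G^k,\varphi)\,dw^k_s\Big)(t).
\end{equation}
\end{defn}

\begin{lem}\label{lem equiv}
Let $u\in\bH^{\gamma+2}_p(T)$, and let $F,G$ be as above. Then $u$ belongs to $\cH^{\gamma+2}_p(T)$ and solves \eqref{general} with zero initial condition if and only if
\begin{equation}\label{integral}
u=I^\alpha F+q\diamond G\quad\text{in }\bH^\gamma_p(T).
\end{equation}
In this case $\|u\|_{\cH^{\gamma+2}_p(T)}\leq\|u\|_{\gamma+2,0}+N(\|F\|_{\gamma,0}+\|G\|_{\gamma,0})$.
\end{lem}

\begin{proof}
Put $Y:=I^\Lambda F+I^{\Lambda-\beta}Z_G$. Since $\Lambda\geq1$ and $\Lambda\geq\beta$, this process is continuous in $H^\gamma_p$, and $\bE\sup_t\|Y(t)\|^p_{H^\gamma_p}\leq N(\|F\|^p_{\gamma,0}+\|G\|^p_{\gamma,0})$. The right side of \eqref{weak} is $(Y(t),\varphi)$. Using countably many $\varphi$, we see that $u$ is a solution exactly when $Y$ is a version of $I^{\Lambda-\alpha}u$. Now $Z_G=1\diamond G$ and $I^{\Lambda-\beta}1=I^{\Lambda-\alpha}q$, so Lemma \ref{lem conv} gives $Y=I^{\Lambda-\alpha}(I^\alpha F+q\diamond G)$. It remains to use the injectivity of $I^{\Lambda-\alpha}$.
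\end{proof}

We turn to the hypotheses of \cite{KKL}. Fix $\kappa\in(0,1)$ and set
$$
c'_0:=\frac{(2\beta-1)_+}{\alpha}+\kappa1_{\beta=1/2}\in[0,2).
$$

\begin{assumption}\label{as common}
(i) All coefficients are $\cP\otimes\mathcal B(\bR^d)$-measurable.

(ii) There are stopping times $0=\tau_0<\dots<\tau_{M_0}=T$ such that $a^{ij}=\sum_{l=1}^{M_0}a^{ij}_l1_{(\tau_{l-1},\tau_l]}(t)$, where the $a^{ij}_l$ have a modulus of continuity $\varpi$ in $(t,x)$ which does not depend on $\omega$.

(iii) For some $\delta_0\in(0,1]$ and all $\omega,t,x,\xi$,
\begin{equation}\label{ell}
\delta_0|\xi|^2\leq a^{ij}\xi^i\xi^j\leq\delta_0^{-1}|\xi|^2,
\end{equation}
and $|a^{ij}|$, $|b^i|$, $|c|$, $|\sigma^{ij}|_{l_2}$, $|\mu^i|_{l_2}$, $|\nu|_{l_2}$ are at most $\delta_0^{-1}$.

(iv) $\sigma=0$ if $\beta\geq1/2$, and $\mu=0$ if $\beta\geq(1+\alpha)/2$.
\end{assumption}

\begin{assumption}\label{as div}
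(i) If $u\in\bH^1_p(T)$, then $f^i(u)\in\bL_p(T)$, $h(u)\in\bH^{-1}_p(T)$ and $g(u)\in\bH^{c'_0-1}_p(T,l_2)$.

(ii) For each $\varepsilon>0$ there is $K_1(\varepsilon)$ such that, for all $\omega,t$ and $u,v\in H^1_p$,
\begin{align*}
\|f^i(u)-f^i(v)\|_{L_p}+\|h(u)-h(v)\|_{H^{-1}_p}&+\|g(u)-g(v)\|_{H^{c'_0-1}_p(l_2)}\\
&\leq\varepsilon\|u-v\|_{H^1_p}+K_1(\varepsilon)\|u-v\|_{L_p}.
\end{align*}

(iii) $|\sigma^{ij}|_{B^1(l_2)}+|\mu^i|_{B^{|c'_0-1|}(l_2)}+|\nu|_{B^{|c'_0-1|}(l_2)}\leq K_2$ for all $\omega,t$.
\end{assumption}

\begin{thm}[Kim, Kim and Lim]\label{thm div}
Under Assumptions \ref{as common} and \ref{as div}, equation \eqref{div} with zero initial condition has exactly one solution $u\in\cH^1_p(T)$. It satisfies
$$
\|u\|_{\cH^1_p(T)}\leq N\Big(\sum_i\|f^i(0)\|_{\bL_p(T)}+\|h(0)\|_{\bH^{-1}_p(T)}+\|g(0)\|_{\bH^{c'_0-1}_p(T,l_2)}\Big),
$$
where $N=N(d,p,\alpha,\beta,\kappa,\delta_0,\delta_1,K_1,K_2,M_0,\varpi,T)$.
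\end{thm}

For the non-divergence equation, fix any $\gamma\in\bR$.

\begin{assumption}\label{as nondiv}
(i) If $u\in\bH^{\gamma+2}_p(T)$, then $f(u)\in\bH^\gamma_p(T)$ and $g(u)\in\bH^{\gamma+c'_0}_p(T,l_2)$.

(ii) For all $\omega,t$, the norms of $a^{ij},b^i,c$ in $B^{|\gamma|}$ and of $\sigma^{ij},\mu^i,\nu$ in $B^{|\gamma+c'_0|}(l_2)$ are at most $K_3$.

(iii) For each $\varepsilon>0$ there is $K_4(\varepsilon)$ such that, for all $\omega,t$ and $u,v\in H^{\gamma+2}_p$,
$$
\|f(u)-f(v)\|_{H^\gamma_p}+\|g(u)-g(v)\|_{H^{\gamma+c'_0}_p(l_2)}\leq\varepsilon\|u-v\|_{H^{\gamma+2}_p}+K_4(\varepsilon)\|u-v\|_{H^\gamma_p}.
$$
\end{assumption}

\begin{thm}[Kim, Kim and Lim]\label{thm nondiv}
Under Assumptions \ref{as common} and \ref{as nondiv}, equation \eqref{nondiv} with zero initial condition has exactly one solution $u\in\cH^{\gamma+2}_p(T)$. It satisfies
$$
\|u\|_{\cH^{\gamma+2}_p(T)}\leq N\Big(\|f(0)\|_{\bH^\gamma_p(T)}+\|g(0)\|_{\bH^{\gamma+c'_0}_p(T,l_2)}\Big),
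$$
where $N=N(d,p,\gamma,\alpha,\beta,\kappa,\delta_0,\delta_1,K_3,K_4,M_0,\varpi,T)$.
\end{thm}

\begin{rem}
These are Theorems 2.15 and 2.17 of \cite{KKL}, with two points made explicit. First, the statements there do not list $\gamma$, $M_0$ and $\varpi$ among the parameters of $N$, but their proofs rest on \cite[Lemmas 5.2 and 6.1]{KKL}, where this dependence is stated. Second, we have written out the bound on $|a^{ij}|$. It follows from \eqref{ell} for symmetric matrices and is used tacitly in the proof of \cite[Lemma 6.1]{KKL}.
\end{rem}

\section{Lifting of the noise}\label{sec lift}

We first estimate stochastic convolutions which have a different scalar kernel on each dyadic block.

\begin{lem}\label{lem LP}
Let $s,s'\in\bR$. For $n\geq0$ let $\phi_n$ be measurable with $|\phi_n|\leq\rho_n$ on $(0,T)$, where $\rho_n\geq 0$ is non-increasing on $(0,\infty)$ and $\|\rho_n\|_{L_2(0,\infty)}\leq2^{n(s-s')}$. Then for $g\in\bH^s_p(T,l_2)$ the series below converges in $\bH^{s'}_p(T)$, and
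$$
\Big\|\sum_{n\geq0}\phi_n\diamond\Delta_ng\Big\|_{s',\lambda}\leq N(d,p,s,s')\|g\|_{s,\lambda},\qquad\lambda\geq0 .
$$
\end{lem}

\begin{proof}
By \eqref{weight} we may take $\lambda=0$. Put
$$
G_n:=4^{ns}|\Delta_ng|^2_{l_2},\qquad m_n:=4^{n(s'-s)}\rho_n^2,
$$
and let $J$ be a finite set of indices. Suppose first that $g$ is a step process. Apply \eqref{LP2}, and then, for fixed $(t,x)$, apply (F4) to the $\bR^J$-valued martingale with components $2^{ns'}\int_0^\cdot\phi_n(t-r)\Delta_ng^k(r,x)\,dw^k_r$ on $[0,t]$. This gives
$$
\Big\|\sum_{n\in J}\phi_n\diamond\Delta_ng\Big\|^p_{s',0}\leq N\,\bE\int_{\bR^d}\int_0^T\Big(\sum_{n\in J}m_n*G_n\Big)^{p/2}dt\,dx .
$$

Fix $(\omega,x)$. Let $p_1\in(1,\infty]$ be conjugate to $p/2$, and take $v\geq0$ with $\|v\|_{L_{p_1}(\bR)}\leq1$. Each $m_n$ is non-increasing and has integral at most one, so it is a mixture of the functions $r^{-1}1_{(0,r)}$ with total mass at most one. Hence $\int_0^\infty m_n(r)v(t+r)\,dr\leq\bM v(t)$ for every $n$. By Fubini's theorem and (F2),
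$$
\int_0^Tv\sum_{n\in J}m_n*G_n\,dt\leq\int_0^T\bM v\sum_{n\in J}G_n\,dt\leq N\Big\|\sum_{n\in J}G_n\Big\|_{L_{p/2}(0,T)}.
$$
Taking the supremum over $v$, we conclude that
$$
\Big\|\sum_{n\in J}\phi_n\diamond\Delta_ng\Big\|^p_{s',0}\leq N\,\bE\int_{\bR^d}\int_0^T\Big(\sum_{n\in J}G_n\Big)^{p/2}dt\,dx .
$$
By density this holds for all $g\in\bH^s_p(T,l_2)$. By \eqref{LP1} the right side is at most $N\|g\|^p_{s,0}$, and by dominated convergence it tends to zero as $\min J\to\infty$. Both assertions follow.
\end{proof}

Next we split the kernel $q$.

\begin{lem}\label{lem split}
For every $\ell>0$ there are continuous functions $\phi,\psi$ on $(0,\infty)$ such that
$$
q=\phi+I^\alpha\psi,\qquad|\phi(t)|\leq Nt^{\alpha-\beta}1_{t\leq2\ell},\qquad|\psi(t)|\leq Nt^{-\beta}1_{t\geq\ell},
$$
where $N=N(\alpha,\beta)$.
\end{lem}

\begin{proof}
Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The function $\bar q(t):=\chi(t/\ell)q(t)$ is smooth and vanishes on $(0,\ell]$. Set
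$$
\phi:=q-\bar q,\qquad\psi:=I^{2-\alpha}(\bar q'')=(I^{2-\alpha}\bar q)''.
$$
Then $I^\alpha\psi=I^2\bar q''=\bar q$, the bound on $\phi$ is clear, and $\psi=0$ on $(0,\ell]$. A change of variables gives
$$
I^{2-\alpha}\bar q(t)=N(\alpha,\beta)\,t^{2-\beta}\int_0^1(1-r)^{1-\alpha}r^{\alpha-\beta}\chi(tr/\ell)\,dr .
$$
Both exponents in the integral exceed $-1$. For $l=0,1,2$ the function $y^l\chi^{(l)}(y)$ is bounded, so $|\partial_t^l[\chi(tr/\ell)]|\leq Nt^{-l}$. Differentiating twice, we get $|\psi(t)|\leq Nt^{-\beta}$.
\end{proof}

The next theorem takes the place of the theory of the model SPDE. Put $\beta_0:=(\frac12-\beta)_+$.

\begin{thm}\label{thm lift}
Let $\gamma\in\bR$. There are linear operators $V$ and $W$ from $\bH^{\gamma+c'_0}_p(T,l_2)$ to $\bH^{\gamma+2}_p(T)$ and $\bH^\gamma_p(T)$, respectively, such that $q\diamond g=Vg+I^\alpha Wg$ and
$$
\|Vg\|_{\gamma+2,\lambda}+\|Wg\|_{\gamma,\lambda}\leq N\lambda^{-\beta_0}\|g\|_{\gamma+c'_0,\lambda},\qquad\lambda>0,
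$$
where $N=N(d,p,\gamma,\alpha,\beta,\kappa,T)$.
\end{thm}

\begin{proof}
{\bf Case 1:} $\beta<1/2$. Since $q=I^\alpha q_{1-\beta}$, we can take $V=0$ and $Wg=q_{1-\beta}\diamond g$. The estimate is \eqref{power}.

{\bf Case 2:} $\beta\geq1/2$. Put $\tilde\beta:=(1+\alpha c'_0)/2$, which equals $\beta$ unless $\beta=1/2$. Then $\beta\leq\tilde\beta$ and $\frac12<\tilde\beta<\alpha+\frac12$. Let $\phi_n,\psi_n$ be given by Lemma \ref{lem split} with $\ell=\ell_n:=4^{-n/\alpha}$, and define
$$
Vg:=\sum_{n\geq0}\phi_n\diamond\Delta_ng,\qquad Wg:=\sum_{n\geq0}\psi_n\diamond\Delta_ng .
$$
Since $4^n=\ell_n^{-\alpha}$, on $(0,T)$ we have
$$
4^n|\phi_n(t)|+|\psi_n(t)|\leq Nt^{-\beta}\Big(1\wedge\frac t{\ell_n}\Big)^{\alpha}\leq N\rho_n(t),\qquad\rho_n(t):=t^{-\tilde\beta}\Big(1\wedge\frac t{\ell_n}\Big)^{\alpha\wedge\tilde\beta}.
$$
The function $\rho_n$ is non-increasing, and
$$
\int_0^\infty\rho_n^2\,dt=\ell_n^{1-2\tilde\beta}\Big(\int_0^1r^{-2(\tilde\beta-\alpha)_+}dr+\int_1^\infty r^{-2\tilde\beta}dr\Big)=N4^{nc'_0}.
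$$
The two integrals are finite because $\frac12<\tilde\beta<\alpha+\frac12$. Thus, up to a constant factor, Lemma \ref{lem LP} applies with $s=\gamma+c'_0$, and with $s'=\gamma+2$ for $V$ and $s'=\gamma$ for $W$. This proves the convergence of both series and the estimate. Finally, Lemma \ref{lem conv} gives
$$
q\diamond\Delta_ng=\phi_n\diamond\Delta_ng+I^\alpha(\psi_n\diamond\Delta_ng),
$$
and we sum over $n$ in $\bH^\gamma_p(T)$.
\end{proof}

\section{Deterministic Equation}\label{sec det}

From now on the two equations are treated together. We set
\begin{align*}
Lu&:=a^{ij}u_{x^ix^j},&B&:=B^{|\gamma|}&&\text{for \eqref{nondiv}},\\
Lu&:=D_i(a^{ij}u_{x^j}),&B&:=B^0,\quad\gamma:=-1&&\text{for \eqref{div}}.
\end{align*}
In both cases $|a^{ij}(t,\cdot)|_B\leq K$ for a constant $K$, and by \eqref{mult} the operator $L(t):H^{\gamma+2}_p\to H^\gamma_p$ is bounded uniformly in $(\omega,t)$. For non-random functions we write $[u]_{s,T}:=\|e^{-\lambda t}u\|_{\fH^s_p(T)}$, suppressing $\lambda$.

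\begin{lem}\label{lem const}
Let $A=a^{ij}D_iD_j$ have constant coefficients satisfying \eqref{ell}. For each $f\in\fH^\gamma_p(T)$ the equation $u=I^\alpha(Au+f)$ has a unique solution $u\in\fH^{\gamma+2}_p(T)$, and
$$
[u]_{\gamma+2,T}\leq N_0[f]_{\gamma,T},\qquad\lambda\geq1,
$$
where $N_0=N_0(d,p,\alpha,\delta_0)$. The map $f\mapsto u$ is causal.
\end{lem}

\begin{proof}
We may assume that $\gamma=0$ and that $(a^{ij})$ is symmetric. If $f=0$, then by \eqref{young}
$$
[\Delta_nu]_{0,T}\leq\lambda^{-\alpha}[A\Delta_nu]_{0,T}\leq N(n)\lambda^{-\alpha}[\Delta_nu]_{0,T}.
$$
Taking $\lambda$ large gives $\Delta_nu=0$ for each $n$. This proves uniqueness. Uniqueness on the intervals $(0,r)$ implies causality.

For existence and the estimate, it suffices by density to consider $f\in C_c^\infty((0,T)\times\bR^d)$. Write $z=\lambda+\mathrm i\xi^0$ and $Q(z,\xi):=z^\alpha+a^{ij}\xi^i\xi^j$. Since $|\arg z^\alpha|\leq\alpha\pi/2<\pi$ and $|z|\geq1$,
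$$
1+|\xi|^2\leq|z|^\alpha+|\xi|^2\leq N|Q(z,\xi)| .
$$
Applying any product of distinct operators $\xi^l\partial/\partial\xi^l$, $0\leq l\leq d$, to $Q$ or to $1+|\xi|^2$ gives a function bounded by $N(|z|^\alpha+|\xi|^2)$. By the quotient rule, $(1+|\xi|^2)/Q$ satisfies the hypothesis of (F3) in $(\xi^0,\xi)$, uniformly in $\lambda\geq1$.

Let $\tilde f(z,\xi):=\int e^{-zt-\mathrm i\xi\cdot x}f(t,x)\,dt\,dx$ and
$$
u(t,x):=(2\pi)^{-d-1}\int_{\bR^{d+1}}e^{zt+\mathrm i\xi\cdot x}\,\frac{\tilde f(z,\xi)}{Q(z,\xi)}\,d\xi^0d\xi .
$$
The integrand is holomorphic in $z$ and decreases rapidly in $(\xi^0,\xi)$. By Cauchy's theorem, $u$ does not depend on $\lambda\geq1$. By (F3),
$$
\|e^{-\lambda t}(1-\Delta)u\|_{L_p(\bR^{d+1})}\leq N_0\|e^{-\lambda t}f\|_{L_p(\bR^{d+1})} .
$$
This gives the estimate, and letting $\lambda\to\infty$ shows that $u=0$ for $t<0$. The Laplace transform of $q_\alpha$ is $z^{-\alpha}$, so the identity $\tilde u=z^{-\alpha}(-a^{ij}\xi^i\xi^j\tilde u+\tilde f)$ means that $u=I^\alpha(Au+f)$.
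\end{proof}

\begin{lem}\label{lem apriori}
There are $\lambda_0\geq1$ and $N$, depending only on $d,p,\gamma,\alpha,\delta_0,\delta_1,K,M_0,\varpi$ and $T$, with the following property. If $\omega$ is fixed, $f\in\fH^\gamma_p(T)$, and $u\in\fH^{\gamma+2}_p(T)$ satisfies $u=I^\alpha(Lu+f)$, then
$$
[u]_{\gamma+2,T}\leq N[f]_{\gamma,T},\qquad\lambda\geq\lambda_0 .
$$
\end{lem}

\begin{proof}
Fix $\zeta,\eta\in C_c^\infty(\bR^d)$ with $\zeta=1$ on $[0,1]^d$ and $\eta=1$ on the support of $\zeta$. Denote their translates by $\zeta_y,\eta_y$, $y\in\bZ^d$. A number $\varepsilon=\varepsilon(d,p,\gamma,\alpha,\delta_0,\delta_1)>0$ will be chosen in Step 3.

{\bf Step 1} (dilation). We may assume that there is a partition $0=t_0<\dots<t_M=T$, with $M$ bounded in terms of the listed parameters, such that the functions
$$
e^{ij}_{m,y}(t,x):=\eta_y(x)\big(a^{ij}(t,x)-a^{ij}(t_m,y)\big)
$$
satisfy
\begin{equation}\label{small}
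|e^{ij}_{m,y}(t,\cdot)|_B\leq\varepsilon\quad\text{for }t\in(t_{m-1},t_m],\qquad |e^{ij}_{m,y}(t,\cdot)|_B\leq NK\quad\text{for all }t .
\end{equation}

Indeed, for $\rho\in(0,1)$ replace $a,u,f,T$ by
$$
a(\rho^{2/\alpha}t,\rho x),\qquad u(\rho^{2/\alpha}t,\rho x),\qquad\rho^2f(\rho^{2/\alpha}t,\rho x),\qquad\rho^{-2/\alpha}T .
$$
This preserves the equation, $\delta_0$ and $K$. It rescales $\lambda$ by a fixed factor and changes the norms to equivalent ones, so it suffices to prove the assertion for the new functions. Partition the new time interval by the integers and the rescaled times $\tau_l$. There are at most $M_0+\rho^{-2/\alpha}T$ pieces, where $T$ is the original length. If $t\in(t_{m-1},t_m]$ and $x$ is in the support of $\eta_y$, then
$$
|a^{ij}(t,x)-a^{ij}(t_m,y)|\leq\varpi(\rho^{2/\alpha}+N\rho).
$$
If $B\neq B^0$, the derivatives and H\"older seminorms of positive order that enter $|a^{ij}(t,\cdot)|_B$ are at most $K\rho^{|\gamma|\wedge1}$. The Leibniz rule now gives \eqref{small} once $\rho$ is small.

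{\bf Step 2} (freezing). Put $A_{m,y}:=a^{ij}(t_m,y)D_iD_j$ and
$$
E_{m,y}v:=\zeta_yLv-A_{m,y}(\zeta_yv)=\zeta_y(L-A_{m,y})v+\big(\zeta_yA_{m,y}v-A_{m,y}(\zeta_yv)\big).
$$
The last bracket is a combination of $(\zeta_y)_{x^i}v_{x^j}$ and $(\zeta_y)_{x^ix^j}v$ with bounded constant coefficients. The term $\zeta_y(L-A_{m,y})v$ equals
$$
e^{ij}_{m,y}\zeta_yv_{x^ix^j}\qquad\text{or}\qquad D_i\big(e^{ij}_{m,y}\zeta_yv_{x^j}\big)-e^{ij}_{m,y}(\zeta_y)_{x^i}v_{x^j}
$$
in the non-divergence and divergence cases, respectively. In the first case we use \eqref{mult} in $H^\gamma_p$. In the second we use it in $L_p$, together with the boundedness of $D_i$ and of the identity from $L_p$ to $H^{-1}_p$. By \eqref{small} and \eqref{loc}, for $t\leq t_m$,
\begin{equation}\label{error}
\Big(\sum_y\|E_{m,y}(t)v\|^p_{H^\gamma_p}\Big)^{1/p}\leq\big(N_1\varepsilon+N1_{t\leq t_{m-1}}\big)\|v\|_{H^{\gamma+2}_p}+N\|v\|_{H^{\gamma+1}_p},
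\end{equation}
where $N_1=N_1(d,p,\gamma,\delta_1)$.

{\bf Step 3} (induction in time). We have
$$
\zeta_yu=I^\alpha\big(A_{m,y}(\zeta_yu)+E_{m,y}u+\zeta_yf\big).
$$
Apply Lemma \ref{lem const} on $(0,t_m)$ and sum the $p$-th powers over $y$. By \eqref{error} and both directions of \eqref{loc},
$$
[u]_{\gamma+2,t_m}\leq N_2\varepsilon[u]_{\gamma+2,t_m}+N\big([u]_{\gamma+2,t_{m-1}}+[u]_{\gamma+1,t_m}+[f]_{\gamma,T}\big),
$$
where $N_2=N_2(d,p,\gamma,\alpha,\delta_0,\delta_1)$. We choose $\varepsilon=1/(2N_2)$. By interpolation, the equation and \eqref{young},
$$
[u]_{\gamma+1,t_m}\leq\lambda^{-\alpha/2}[u]_{\gamma+2,t_m}+N\lambda^{\alpha/2}[u]_{\gamma,t_m}\leq N\lambda^{-\alpha/2}\big([u]_{\gamma+2,t_m}+[f]_{\gamma,T}\big).
$$
Hence $[u]_{\gamma+2,t_m}\leq N([u]_{\gamma+2,t_{m-1}}+[f]_{\gamma,T})$ for all large $\lambda$. Since $[u]_{\gamma+2,t_0}=0$, the assertion follows in $M$ steps.
\end{proof}

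\begin{thm}\label{thm det}
For each $f\in\bH^\gamma_p(T)$ the equation $u=I^\alpha(Lu+f)$ has a unique solution $u=:\cR f$ in $\bH^{\gamma+2}_p(T)$. With $N$ and $\lambda_0$ as in Lemma \ref{lem apriori},
$$
\|\cR f\|_{\gamma+2,\lambda}\leq N\|f\|_{\gamma,\lambda},\qquad\lambda\geq\lambda_0 .
$$
\end{thm}

\begin{proof}
Uniqueness and the estimate follow from Lemma \ref{lem apriori}, applied for almost every $\omega$. Let $S$ be the solution operator of Lemma \ref{lem const} for $A=\Delta$. Being causal, it maps $\bH^\gamma_p(T)$ to $\bH^{\gamma+2}_p(T)$. For $r\in[0,1]$ consider the bounded operator
$$
P_r:=1-r(L-\Delta)S\quad\text{on }\bH^\gamma_p(T).
$$
For $v\in\bH^\gamma_p(T)$, the process $u=Sv$ satisfies $u=I^\alpha(L_ru+P_rv)$, where $L_r:=(1-r)\Delta+rL$. Lemma \ref{lem apriori} applies to $L_r$ uniformly in $r$. So, for a fixed large $\lambda$,
$$
\|v\|_{\gamma,\lambda}\leq\|P_rv\|_{\gamma,\lambda}+N\|Sv\|_{\gamma+2,\lambda}\leq N\|P_rv\|_{\gamma,\lambda}.
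$$
By a Neumann series, invertibility therefore passes from $P_r$ to $P_{r'}$ whenever $|r-r'|$ is below a fixed number. As $P_0=1$, the operator $P_1$ is invertible, and $SP_1^{-1}f$ is the required solution.
\end{proof}

\section{Proof of Theorems \ref{thm div} and \ref{thm nondiv}}\label{sec proof}

We keep the notation $L$ and $\gamma$ of Section \ref{sec det}. Put $\theta:=\alpha\wedge(\alpha-\beta+\frac12)>0$, so that $\alpha-\beta+\frac12=\theta+\beta_0$. For $\lambda\geq\lambda_0$ we give $\bH^{\gamma+2}_p(T)$ the equivalent norm
$$
\tn u:=\|u\|_{\gamma+2,\lambda}+\lambda^\theta\|u\|_{\gamma,\lambda}.
$$

{\bf Step 1} (linear equation). Let $F\in\bH^\gamma_p(T)$ and $G\in\bH^{\gamma+c'_0}_p(T,l_2)$. By Theorem \ref{thm lift}, the equation
\begin{equation}\label{linear}
u=I^\alpha(Lu+F)+q\diamond G
\end{equation}
is the same as
$$
u-VG=I^\alpha\big(L(u-VG)+F+LVG+WG\big).
$$
By Theorem \ref{thm det}, its unique solution in $\bH^{\gamma+2}_p(T)$ is
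$$
u=VG+\cR(F+LVG+WG),
$$
and $\|u\|_{\gamma+2,\lambda}\leq N(\|F\|_{\gamma,\lambda}+\lambda^{-\beta_0}\|G\|_{\gamma+c'_0,\lambda})$. Also, \eqref{linear}, \eqref{young} and \eqref{power} give
$$
\|u\|_{\gamma,\lambda}\leq\lambda^{-\alpha}\|Lu+F\|_{\gamma,\lambda}+N\lambda^{-\theta-\beta_0}\|G\|_{\gamma,\lambda}.
$$
Since $\theta\leq\alpha$ and $c'_0\geq0$, we obtain, with $N_3$ independent of $\lambda$,
\begin{equation}\label{linest}
\tn u\leq N_3\big(\|F\|_{\gamma,\lambda}+\lambda^{-\beta_0}\|G\|_{\gamma+c'_0,\lambda}\big).
\end{equation}

{\bf Step 2} (lower order terms). Put $G(u):=\mu^iu_{x^i}+\nu u+g(u)$ and
$$
F(u):=\begin{cases}b^iu_{x^i}+cu+f(u)&\text{for \eqref{nondiv}},\\ D_i(b^iu+f^i(u))+cu+h(u)&\text{for \eqref{div}}.\end{cases}
$$
By \eqref{mult}, the terms containing $b^i$ and $c$ are bounded in $H^\gamma_p$ by $N\|u\|_{H^{\gamma+1}_p}$. The terms $\nu u$ and $\mu^iu_{x^i}$ are bounded in $H^{\gamma+c'_0}_p(l_2)$ by $N\|u\|_{H^{\gamma+c'_0}_p}$ and $N\|u\|_{H^{\gamma+c'_0+1}_p}$, respectively. Recall that $c'_0<2$, and note that $\mu=0$ unless $c'_0<1$, by Assumption \ref{as common}(iv). So every norm that occurs here has order in $[\gamma,\gamma+2)$, as does the $L_p$-norm of $u-v$ in Assumption \ref{as div}(ii). By interpolation and the hypotheses on the nonlinear terms, for each $\varepsilon>0$ there is $K(\varepsilon)$, independent of $\lambda$, such that
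\begin{align}
\|F(u)-F(v)\|_{\gamma,\lambda}+\|G(u)-G(v)\|_{\gamma+c'_0,\lambda}&\leq\varepsilon\|u-v\|_{\gamma+2,\lambda}+K(\varepsilon)\|u-v\|_{\gamma,\lambda}\nonumber\\
&\leq\big(\varepsilon+K(\varepsilon)\lambda^{-\theta}\big)\tn{u-v}.\label{lip}
\end{align}
The coefficient $\sigma$ vanishes unless $\beta<1/2$, and in that case $c'_0=0$ and $\beta_0>0$. Hence \eqref{mult} gives
\begin{equation}\label{sigma}
\|\sigma^{ij}u_{x^ix^j}\|_{\gamma+c'_0,\lambda}\leq N1_{\beta_0>0}\,\tn u .
\end{equation}

{\bf Step 3} (contraction). For $u\in\bH^{\gamma+2}_p(T)$, let $\Phi u$ be the solution of \eqref{linear} with free terms $F(u)$ and $\sigma^{ij}u_{x^ix^j}+G(u)$. By Lemma \ref{lem equiv}, the fixed points of $\Phi$ are exactly the solutions in $\cH^{\gamma+2}_p(T)$ of the equation under consideration. By \eqref{linest}--\eqref{sigma},
$$
\tn{\Phi u-\Phi v}\leq N_3\big(\varepsilon+K(\varepsilon)\lambda^{-\theta}+N\lambda^{-\beta_0}1_{\beta_0>0}\big)\tn{u-v}.
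$$
Take $\varepsilon=1/(4N_3)$, and then fix $\lambda\geq\lambda_0$ so large that the factor on the right is at most $1/2$. Then $\Phi$ has a unique fixed point $u$, and
$$
\tn u\leq2\tn{\Phi0}\leq2N_3\big(\|F(0)\|_{\gamma,0}+\|g(0)\|_{\gamma+c'_0,0}\big).
$$
Since $\lambda$ is now fixed, this bounds $\|u\|_{\bH^{\gamma+2}_p(T)}$. Using \eqref{lip} with $v=0$, \eqref{sigma} and the last assertion of Lemma \ref{lem equiv}, we get
$$
\|u\|_{\cH^{\gamma+2}_p(T)}\leq N\big(\|F(0)\|_{\bH^\gamma_p(T)}+\|g(0)\|_{\bH^{\gamma+c'_0}_p(T,l_2)}\big).
$$
Finally, $F(0)=f(0)$ for \eqref{nondiv}, while $F(0)=D_if^i(0)+h(0)$ and $\gamma=-1$ for \eqref{div}. This completes the proof of both theorems. \qed

\end{document}
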